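\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\va}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{\textbf{Sharp time regularity for nonlocal fully nonlinear parabolic equations with bounded exterior data}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal interior regularity in time for nonlocal fully nonlinear parabolic equations whose exterior data are only bounded. Solutions belong to the Zygmund class in time, with no concavity assumption. They need not be Lipschitz in time, even for translation invariant Bellman equations with finitely many $C^2$ kernels and continuous data. This answers a question of Chang-Lara and Kriventsov. The same examples show that the parabolic Evans--Krylov theorem fails for such data, even in the space variable. The estimate rests on a recursive Krylov--Safonov theorem for time derivatives.
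\end{abstract}

\section{Introduction}

A solution of a nonlocal parabolic equation feels a change in its exterior data immediately. For this reason its interior regularity in time is limited, in contrast with second order equations. In this paper we determine this limit for equations of the form
\begin{equation}\label{eq:main}
u_t-Iu=f\quad\mbox{in }B_2\times(-2,0],\qquad Iu=\inf_{a}\sup_{b}\{L_{ab}u+c_{ab}(x)\},
\end{equation}
where the index sets are countable, $I0=0$, and
\[
L_{ab}u(x)=\frac12\int_{\R^n}\delta u(x,y)K_{ab}(x,y)\ud y,\qquad \delta u(x,y)=u(x+y)+u(x-y)-2u(x).
\]
The functions $c_{ab}$ and $K_{ab}$ are Borel measurable and independent of $t$. Following Caffarelli and Silvestre \cite{CS09,CS11}, we write $K\in\mathscr L_0(\lambda,\Lambda,\sigma)$ when $K$ is even in $y$ and
\[
(2-\sigma)\lambda|y|^{-n-\sigma}\le K(x,y)\le(2-\sigma)\Lambda|y|^{-n-\sigma}.
\]
We write $K\in\mathscr L_2(\lambda,\Lambda,\sigma)$ when, in addition, $|\nabla^i_yK|\le\Lambda|y|^{-n-\sigma-i}$ for $i=1,2$. Viscosity solutions are defined as in \cite{CS09,CLD1}. We call a solution \emph{classical} if $u_t$ is continuous and $u(\cdot,t)\in C^{\sigma+\iota}$ for some $\iota>0$, locally uniformly in $B_2\times(-2,0]$.

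Bounded solutions of the fractional heat equation are Lipschitz in time in the interior, and an example of Chang-Lara and D\'avila \cite{CLD1} shows that they need not be $C^1$. For fully nonlinear equations, Chang-Lara and Kriventsov \cite{CLK} proved that $u_t$ is H\"older continuous when $f$ and the exterior data are H\"older continuous in time. When the data are only bounded, they proved that $u$ is $C^\beta$ in time for every $\beta<1$. They left open whether it is Lipschitz in time; see the discussion after Theorem 1.1 in \cite{CLK}.

We show that the optimal modulus of continuity is $\tau\log(1/\tau)$. Our first result is the estimate.

\begin{thm}\label{thm:zygmund}
Let $0<\sigma_0\le\sigma<2$ and $K_{ab}\in\mathscr L_0(\lambda,\Lambda,\sigma)$. Let $u$ be bounded and continuous in $\R^n\times(-2,0]$, and let $f$ be bounded. Assume one of the following:
\begin{itemize}
\item[(i)] $K_{ab}$ and $c_{ab}$ are independent of $x$, $f$ is continuous, and $u$ is a viscosity solution of \eqref{eq:main};
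\item[(ii)] $u$ is a classical solution of \eqref{eq:main}.
\end{itemize}
Then, for $x\in B_1$, $\tau>0$, and all times below in $[-1,0]$,
\begin{align}
|u(x,t)-2u(x,t-\tau)+u(x,t-2\tau)|&\le C(\|u\|_{L^\infty}+\|f\|_{L^\infty})\,\tau,\label{eq:zygmund}\\
|u(x,t)-u(x,t-\tau)|&\le C(\|u\|_{L^\infty}+\|f\|_{L^\infty})\,\tau\log(2/\tau),\label{eq:loglip}
\end{align}
where $C$ depends only on $n,\lambda,\Lambda$ and $\sigma_0$.
\end{thm}

No concavity is assumed, the kernels in (ii) may be discontinuous in both variables, and $C$ stays bounded as $\sigma\to2$. Our second result shows that the logarithm is needed even when $f=0$ and the operator is very regular.

\begin{thm}\label{thm:example}
Let $n\ge1$ and $\sigma\in(1,2)$. There are $0<\lambda<\Lambda$ and finitely many kernels $K_j(y)\in\mathscr L_2(\lambda,\Lambda,\sigma)$ with the following property. For every $\gamma\in[0,1)$ there is a bounded function $u$, continuous in $\R^n\times[-2,0)$ and in $B_3\times[-2,0]$, which is a viscosity solution of
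\begin{equation}\label{eq:bellman}
u_t=\max_j\ \frac12\int_{\R^n}\delta u(x,y)K_j(y)\ud y\quad\mbox{in }B_2\times(-2,0)
\end{equation}
and satisfies, for some $c>0$ and all small $\tau>0$,
\begin{equation}\label{eq:lower}
u(0,0)-u(0,-\tau)\ge c\,\tau\big(\log(1/\tau)\big)^{1-\gamma}.
\end{equation}
Moreover,
\begin{equation}\label{eq:diverge}
\int_{B_1}\frac{u(y,0)+u(-y,0)-2u(0,0)}{|y|^{n+\sigma}}\ud y=+\infty.
\end{equation}
If $\gamma>0$, then $u$ is continuous in all of $\R^n\times[-2,0]$.
\end{thm}

Thus the question of \cite{CLK} has a negative answer, and the case $\gamma=0$ shows that \eqref{eq:loglip} is sharp. The function $-u$ solves a concave equation, and by \eqref{eq:diverge} it is not $C^{\sigma+\al}$ in $x$ for any $\al>0$. The range $\sigma>1$ is optimal. Indeed, solutions of \eqref{eq:bellman} are $C^{1,\al}$ in $x$ by \cite{CLD1}, and this bounds $u_t$ when $\sigma\le1$.

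Evans--Krylov and Schauder estimates for concave nonlocal parabolic equations were proved by Chang-Lara and D\'avila \cite{CLD2}, Jin and Xiong \cite{JX}, Chang-Lara and Kriventsov \cite{CLK}, Dong and Zhang \cite{DZ}, and Dong, Jin and Zhang \cite{DJZ}, under Lipschitz, H\"older or Dini conditions in time on the data. The linear example in \cite{CLD1} shows that some such condition is needed for the continuity of $u_t$, but that example is smooth in $x$. Theorem \ref{thm:example} shows that a condition is needed for the spatial estimate too. For bounded data and rough kernels, Serra \cite{Se} obtained H\"older estimates in space and time for translation invariant equations. The result closest to Theorem \ref{thm:zygmund} is due to Dong and Zhang \cite{DZ}, who proved Zygmund regularity in time for equations that are both concave and translation invariant. For time regularity of second order equations, see \cite{CLK2,DK}.

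Our method comes from the proof of the elliptic Schauder estimates by Jin and Xiong \cite{JX}, which builds on \cite{Ca,LN}. They approximate the solution by a sequence of exact solutions of a frozen equation, one for each scale, in place of polynomials. A recursive Evans--Krylov theorem then estimates all these solutions uniformly. It works because the coarser scales act on the current one almost like constants, with a geometrically summable error, and because the size of those constants plays no role. This scheme suits Theorem \ref{thm:zygmund}, where $u$ may have no spatial expansion of order $\sigma$. Here we freeze the equation by switching off all forcing during a short time interval, and the recursion is for the H\"older seminorm of the time derivative. One change is needed. If the approximating solutions kept the exterior values of $u$, as in \cite{JX}, they would inherit its roughness in time. We therefore first extend $u$ from $B_1$ to an approximate solution in the whole space.

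The same description of the coarser scales leads to Theorem \ref{thm:example}. With regular kernels, distant data produce forcing terms that are regular in $x$, and these cannot make $u_t$ unbounded for a linear equation. For a Bellman equation, however, they can decide which operator is active. We use this to make a corner at one scale create a corner at the next scale. Each scale then leaves behind a positive constant, and these constants add up to the logarithm.

Section \ref{sec:recursive} contains the recursive Krylov--Safonov theorem. We prove Theorem \ref{thm:zygmund} in Section \ref{sec:zygmund} and Theorem \ref{thm:example} in Section \ref{sec:example}. Two lemmas on Cauchy problems are collected in the Appendix.

\section{A recursive Krylov--Safonov theorem}\label{sec:recursive}

\subsection{Statement and idea of the proof}

In this section and the next, constants are called universal if they depend only on $n,\lambda,\Lambda,\sigma_0$, and $C$ denotes such a constant. Let $\mathcal M^\pm$ be the extremal operators of $\mathscr L_0(\lambda,\Lambda,\sigma)$, and consider the inequalities
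\begin{equation}\label{eq:pucci}
\mathcal M^-z\le z_t\le\mathcal M^+z
\end{equation}
in the viscosity sense. Write $d_hv(x,t)=v(x,t)-v(x,t-h)$. Let $\mathcal T(T)$ be the set of bounded continuous functions $v$ on $\R^n\times[-T,0]$ such that $d_hv$ satisfies \eqref{eq:pucci} in $\R^n\times(-T+h,0]$ for every $h\in(0,T)$. H\"older norms refer to the distance $|x-y|+|t-s|^{1/\sigma}$, and $[\,\cdot\,]_{\al;T}$ is the $C^\al$ seminorm on $\R^n\times[-T,0]$.

\begin{thm}\label{thm:recursive}
There are universal $\al\in(0,1)$ and $C>0$, and a universal integer $P\ge2$, such that the following holds. Let $T_k=P^{-k}T_0$ and $v_k\in\mathcal T(T_k)$ for $0\le k\le k_*$. Suppose that
\[
|v_0|\le MT_0,\qquad |v_k-v_{k-1}|\le MT_k\quad\mbox{in }\R^n\times[-T_k,0],\quad 1\le k\le k_*.
\]
Then each $v_k$ is differentiable in $t$ on $[-T_k/2,0]$, and
\[
T_k^{\al/\sigma}[\partial_tv_k]_{\al;T_k/2}\le CM\quad\mbox{for }0\le k\le k_*.
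\]
\end{thm}

The size of $\partial_tv_k$ may grow with $k$, so a direct application of the H\"older estimate would not give a uniform bound. But at the scale of $v_k$ the function $\partial_tv_{k-1}$ is nearly constant, and \eqref{eq:pucci} is unchanged when a constant is subtracted from $z$. Hence only the oscillation of $\partial_tv_{k-1}$ passes to the next scale.

\subsection{Preliminaries}

The H\"older estimate of \cite{CLD1,SS} states the following. If $z$ is bounded, and $z_t\le\mathcal M^+z+A$ and $z_t\ge\mathcal M^-z-A$ in $B_1\times(-1,0]$, then
\[
\|z\|_{C^\al(B_{1/2}\times[-2^{-\sigma},0])}\le C(\|z\|_{L^\infty(\R^n\times(-1,0])}+A)
\]
with universal $\al$ and $C$. We decrease $\al$ so that $\al\le\sigma_0/2$.

\begin{lem}\label{lem:holder}
Let $-1\le s<s+\theta<0$ and $x\in\R^n$. Let $z$ be a bounded continuous solution of \eqref{eq:pucci} in $\R^n\times(s,0]$ with $|z(y,t)|\le1+|y-x|^\al$. Then $\|z\|_{C^\al(B_1(x)\times[s+\theta,0])}$ is bounded by a constant depending only on $\theta$ and universal constants.
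\end{lem}

\begin{proof}
Multiply $z$ by a cut-off function that equals $1$ in $B_3(x)$ and vanishes outside $B_4(x)$. Since $\al\le\sigma_0/2$, this changes the inequalities in $B_2(x)$ by a universally bounded term. Now apply the estimate above, with scaling and covering.
\end{proof}

\begin{lem}\label{lem:marchaud}
Let $g$ be defined on an interval of length between $1/2$ and $1$. Suppose that $|g|\le1$ and that $|d_hd_hg|\le h^\mu$ wherever it is defined, with $\mu>0$. Then $|d_hg|\le C_\mu h^{\min(\mu,1)}$ if $\mu\ne1$, and $|d_hg|\le Ch\log(2/h)$ if $\mu=1$.
\end{lem}

\begin{proof}
We may assume that $h\le1/16$ and, after a reflection, that $[t-1/4,t]$ lies in the interval. Iterating $2d_hg=d_{2h}g+d_hd_hg$ gives
\[
|d_hg(t)|\le2^{-l}|d_{2^lh}g(t)|+\sum_{i<l}2^{-i-1}(2^ih)^\mu .
\]
Take $l$ such that $1/8<2^lh\le1/4$.
\end{proof}

\subsection{$C^\al$ estimates for the time derivative}

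The next lemma uses incremental quotients, as in \cite[Section 5.3]{CC} and \cite{CLK}.

\begin{lem}\label{lem:step}
Let $v\in\mathcal T(T)$, and let $\phi$ be differentiable in $t$ on $\R^n\times[-T,0]$ with $[\phi_t]_{\al;T}<\infty$ and $v-\phi$ bounded. Then $v_t$ exists for $t\ge-T/2$, and
\[
T^{\al/\sigma}[v_t]_{\al;T/2}\le C_0\Big(T^{\al/\sigma}[\phi_t]_{\al;T}+T^{-1}\|v-\phi\|_{L^\infty(\R^n\times[-T,0])}\Big)
\]
with a universal $C_0$.
\end{lem}

\begin{proof}
By scaling we may assume that $T=1$ and that the sum in parentheses is at most $1$. Fix $x_0\in\R^n$ and put
\[
w(x,t)=v(x,t)-\phi(x,0)-t\phi_t(x_0,0),\qquad W(x)=1+|x-x_0|^\al .
\]
Then $|w|\le2W$. The function $d_hw$ differs from $d_hv$ by a constant, so it satisfies \eqref{eq:pucci}.

Choose a universal integer $N$ such that $\nu:=2/(2N+1)\le\al/2$. Then $N\nu<1<(N+1)\nu$. Let $\theta=1/(8N+16)$ and $J_i=[-1+4i\theta,0]$. We claim that, for $0\le i\le N+1$,
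\begin{equation}\label{eq:quotient}
|d_hw(x,t)|\le Ch^{\min(i\nu,1)}W(x)\quad\mbox{whenever }t,\,t-h\in J_i.
\end{equation}
This is clear for $i=0$. Suppose that it holds for $i$, and let $h\le\theta$. Since $W(y)\le W(x)(1+|y-x|^\al)$, Lemma \ref{lem:holder} gives
\begin{equation}\label{eq:quotient2}
\|d_hw\|_{C^\al(B_1(x)\times J_{i+1})}\le Ch^{\min(i\nu,1)}W(x).
\end{equation}
If $i\le N$, it follows that $|d_hd_hw|\le Ch^{(i+1)\nu}W$ on $J_{i+1}$, because $\nu\le\al/\sigma$. For $h>\theta$ the same bound follows from $|w|\le 2W$. Lemma \ref{lem:marchaud} now gives \eqref{eq:quotient} for $i+1$.

By \eqref{eq:quotient2} with $i=N+1$, the quotients $d_hw/h$ are uniformly bounded in $C^\al(B_1(x_0)\times[-1/2,0])$. Letting $h\to0$, we see that $v_t$ exists and
\[
\|v_t-\phi_t(x_0,0)\|_{C^\al(B_1(x_0)\times[-1/2,0])}\le C.
\]
As $x_0$ is arbitrary, this controls $|v_t(x,t)-v_t(y,s)|$ when $|x-y|<1$. When $|x-y|\ge1$, the same difference is at most $2C+|\phi_t(x,0)-\phi_t(y,0)|\le C|x-y|^\al$.
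\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recursive}]
Choose $P\ge2$ with $C_0P^{-\al/2}\le1/2$, and let $M_k=T_k^{\al/\sigma}[\partial_tv_k]_{\al;T_k/2}$. Lemma \ref{lem:step} with $\phi=0$ gives $M_0\le C_0M$. Since $T_k\le T_{k-1}/2$, we may apply it to $v_k$ with $\phi=v_{k-1}$, and we get
\[
M_k\le C_0(P^{-\al/\sigma}M_{k-1}+M)\le\tfrac12M_{k-1}+C_0M.
\]
Hence $M_k\le2C_0M$ for all $k$.
\end{proof}

\section{Zygmund estimates}\label{sec:zygmund}

\begin{proof}[Proof of Theorem \ref{thm:zygmund}]
By Lemma \ref{lem:marchaud}, it suffices to prove \eqref{eq:zygmund}. There are three steps.

\medskip
\emph{Step 1}: Normalization.
\medskip

We may assume that $|u|\le1$, $|f|\le1$ and $\tau\le1/8$. Let $S_t$ be the semigroup of Lemma \ref{lem:semigroup}. Translate time so that the point $t$ in \eqref{eq:zygmund} becomes $0$. Let $k_*\ge0$ be the largest integer with $4\tau P^{k_*}\le1/2$, and put $T_k=4\tau P^{k_*-k}$. Then $1/(2P)<T_0\le1/2$, and all the times $-T_k$ belong to the grid $G=\tau\Z\cap[-T_0,0]$.

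\medskip
\emph{Step 2}: Extension to the whole space.
\medskip

We claim that there are bounded uniformly continuous functions $U(s)$ on $\R^n$, for $s\in G$, such that $|U(s)|\le1$, $U(s)=u(\cdot,s)$ in $B_1$, and
\begin{equation}\label{eq:orbit}
\|U(s')-S_{s'-s}U(s)\|_{L^\infty(\R^n)}\le C(s'-s)\quad\mbox{for }s<s'\mbox{ in }G.
\end{equation}
The construction is a time-discrete double obstacle problem. Fix a smooth function $0\le\zeta\le2$ with $\zeta=0$ in $B_1$ and $\zeta=2$ outside $B_{5/4}$, and let
\[
\Pi_s\varphi=\min\big\{u(\cdot,s)+\zeta,\ \max\{u(\cdot,s)-\zeta,\ \varphi\}\big\}.
\]
At each point, $\Pi_s\varphi$ lies between $\varphi$ and $u(\cdot,s)$. It equals $u(\cdot,s)$ in $B_1$, and it equals $\varphi$ outside $B_{5/4}$ if $|\varphi|\le1$. Define
\[
U(-T_0)=\Pi_{-T_0}0,\qquad U(s+\tau)=\Pi_{s+\tau}S_\tau U(s).
\]
Only \eqref{eq:orbit} remains to be checked. The function $w(\cdot,t)=u(\cdot,t)-S_{t-s}U(s)$ satisfies $|w|\le\zeta$ at $t=s$, and $|w|\le2=\zeta$ outside $B_{5/4}$. By Lemma \ref{lem:semigroup}(b), we may compare it with $\pm(\zeta+C(t-s))$, where $C=3+\|\mathcal M^+\zeta\|_{L^\infty}$. This gives $|w(\cdot,s+\tau)|\le\zeta+C\tau$. So the projection $\Pi_{s+\tau}$ moves $S_\tau U(s)$ by at most $C\tau$. This is \eqref{eq:orbit} for $s'=s+\tau$. The general case follows because $S_t$ is a contraction in $L^\infty$.

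\medskip
\emph{Step 3}: The approximating solutions.
\medskip

For $0\le k\le k_*$ and $t\in[-T_k,0]$, let
\[
v_k(\cdot,t)=S_{t+T_k}U(-T_k).
\]
By the semigroup property and Lemma \ref{lem:semigroup}(a), $v_k\in\mathcal T(T_k)$. We have $|v_0|\le1\le2PT_0$. By contraction and \eqref{eq:orbit},
\[
|v_k-v_{k-1}|\le CT_{k-1}=CPT_k\quad\mbox{in }\R^n\times[-T_k,0].
\]
Theorem \ref{thm:recursive} yields $[\partial_tv_{k_*}]_{\al;2\tau}\le C\tau^{-\al/\sigma}$, and therefore $|d_\tau d_\tau v_{k_*}(x,0)|\le C\tau$. By \eqref{eq:orbit} again, $|u-v_{k_*}|\le C\tau$ in $B_1$ at the times $0,-\tau,-2\tau$. This proves \eqref{eq:zygmund}.
\end{proof}

\section{Solutions that are not Lipschitz in time}\label{sec:example}

\subsection{The operators and the idea of the construction}

Fix $\sigma\in(1,2)$. Until Section \ref{sec:exterior} we work on $\R$. Choose an integer $m$ with
\begin{equation}\label{eq:m}
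(m-2)(2-\sigma)\ge2.
\end{equation}
The index $j$ runs over $\Z/m\Z$, and $\equiv$ means congruence modulo $m$. Fix a smooth even function $\psi\ge0$ supported in $\{9<|y|<11\}$, with $\int\psi=1$ and $\int|y|\psi=10$. Let $\rho\in(0,1/20)$ be a small number to be chosen, and put
\[
\kappa=\rho^{\sigma-1},\qquad\va=\kappa^{1/4},\qquad\jp x=(1+x^2)^{1/2}.
\]
Note that $\rho\le\kappa=\va^4$. Until $\rho$ is fixed, the constants $C$, and those in $O(\cdot)$, depend only on $\sigma$ and $\psi$.

For $i\in\Z$, define
\[
D_iv(x)=\rho^{-i\sigma}\Big(\int_\R v(x+\rho^iy)\psi(y)\ud y-v(x)\Big),\qquad Av(x)=\frac{\rho^3}2\int_\R\frac{\delta v(x,y)}{|y|^{1+\sigma}}\ud y .
\]
Our operators, and their rescalings to the length $\rho^k$, are
\begin{equation}\label{eq:Lj}
L_j=A+\sum_{\ell\ge0,\ \ell\equiv j}D_\ell,\qquad L_j^{(k)}=A+\sum_{i\ge-k,\ i\equiv j}D_i .
\end{equation}
They annihilate affine functions, and their kernels are at most $C|y|^{-1-\sigma}$. If $u(\bar x+\rho^kx)-\omega\rho^{k\sigma}v(x)$ is affine, then at corresponding points
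\begin{equation}\label{eq:scaling}
D_{i+k}u=\omega D_iv,\qquad L_{j+k}u=\omega L_j^{(k)}v .
\end{equation}

We first solve $u_t=\max_j\{L_ju-b_j(t)\}$ on the whole line with suitable bounded $b_j$. Suppose that at the scale $\rho^k$ the solution looks like $v=|x|$. Then $D_0v\approx10-x$ near $[1,3]$, while the coarser terms $D_iv$, $i<0$, are nearly constant there. We choose the $b_j$ so that the maximum passes from $L_0^{(k)}$ to $L_{m-1}^{(k)}$ at a fixed point $\xi\in[1,3]$. Near $\xi$, and up to a function of time, the equation then reads $v_t\approx(\xi-x)^+$. Both operators are very weak at the length $\rho$, so a new corner forms at $\xi$. After a time of order $\kappa$ it has the right size to repeat the process. We use the freedom in $\xi$ to keep the $m$ numbers $L_ju$ within a bounded distance of each other while all of them tend to infinity.

\subsection{From one scale to the next}

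Let $\mathcal S$ be the set of convex, globally Lipschitz functions $v$ on $\R$ such that
\[
\big|v(x)-|x|\big|\le\tfrac1{100}\quad\mbox{for }|x|\le20,\qquad v(x)\le x^2\quad\mbox{for }|x|\ge20 .
\]
We split $L_j^{(k)}=L_j'+L_j''$ and $A=A'+A''$ into the integrals over $|y|\le1$ and over $|y|>1$. Thus
\[
L_j'=A'+\sum_{i\ge1,\ i\equiv j}D_i,\qquad L_j''=A''+\sum_{-k\le i\le0,\ i\equiv j}D_i .
\]
If $g$ is globally Lipschitz and $|g'|\le\jp x$, then differentiation under the integral gives
\begin{equation}\label{eq:coarse}
|(D_ig)'|\le C\kappa^{|i|}\quad(i\le0),\qquad|(A''g)'|\le C\rho^3\qquad\mbox{in }[-4,4].
\end{equation}
This is the sense in which the coarser scales act as constants; compare \cite[Section 2.3]{JX}.

\begin{lem}\label{lem:scale}
The following holds for all sufficiently small $\rho$. Let $v_0\in\mathcal S$, $k\ge0$, $q\in[1-\rho,1]$ and $\varsigma\in\{1,-1\}$. Then there are $\xi\in[1,3]$, $\tau\in[\kappa,3\kappa]$, a number $d$ with $0.48\le\varsigma(d-8)\le1.02$, and continuous functions $\beta_j$ on $[0,\tau]$, such that the solution of
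\begin{equation}\label{eq:cauchy}
v_t=\max_j\{L_j^{(k)}v-\beta_j(t)\}\quad\mbox{in }\R\times(0,\tau],\qquad v(\cdot,0)=v_0,
\end{equation}
given by Lemma \ref{lem:cauchy} has these properties.
\begin{itemize}
\item[(a)] $\big|\beta_j(t)-A''v_0(\xi)-\sum_{-k\le i\le-1,\ i\equiv j}D_iv_0(0)\big|\le2/\rho$.
\item[(b)] $|v(x,t)-v_0(x)|\le C\va^2\jp x$.
\item[(c)] $|D_0v(\xi,\tau)-d|\le C\va^2$, and $|D_iv(\xi,\tau)-D_iv_0(0)|\le C\kappa^{|i|}$ for $i\le-1$.
\item[(d)] For some affine function $l$, the function $v_1(X)=q^{-1}\rho^{-\sigma}v(\xi+\rho X,\tau)-l(X)$ satisfies
\[
\big|v_1(X)-|X|\big|\le\tfrac1{200}\quad\mbox{for }|X|\le20,\qquad v_1(X)\le\tfrac12X^2\quad\mbox{for }|X|\ge20 .
\]
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1}: Choice of $\xi$ and $\tau$.
\medskip

By convexity, $|v_0'|\le C\jp x$ on $\R$, and the one-sided derivatives of $v_0$ differ from $\operatorname{sgn}x$ by at most $0.02$ for $1\le|x|\le19$. So the restriction $\mu$ of the measure $v_0''$ to $[-19,19]$ has mass at most $3$. By the weak type maximal inequality, the set where $\sup_{r>0}\mu([x-r,x+r])/(2r)>20$ has measure at most $9/20$. Choose $\xi$ outside this set, in $[1,\frac32]$ if $\varsigma=1$ and in $[\frac52,3]$ if $\varsigma=-1$. Then $v_0$ is differentiable at $\xi$, and
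\begin{equation}\label{eq:flat}
0\le v_0(\xi+z)-v_0(\xi)-v_0'(\xi)z\le20z^2\quad\mbox{for all }z\in\R .
\end{equation}
For $|z|\le16$ this follows from the choice of $\xi$. For $|z|\ge16$ it follows from $v_0(\xi+z)\le(|z|+3)^2$. Put
\[
d=D_0v_0(\xi),\qquad a=v_0'(\xi)-(v_0*\psi)'(\xi),\qquad\tau=2\kappa q/a .
\]
The convolution of $|x|$ with $\psi$ equals $10$ on $[-9,9]$. Hence $|d-(10-\xi)|\le0.02$ and $|a-1|\le0.04$. So $d$ and $\tau$ lie in the required ranges.

\medskip
\emph{Step 2}: A rough estimate.
\medskip

Let $H_j=0$ for $j\in\{0,m-1\}$, and $H_j=1/\rho$ otherwise. We take $\beta_j=N_j+H_j$, where the $N_j$ are continuous on $[0,\tau]$ and
\begin{equation}\label{eq:ball}
|N_j(t)-L_j''v_0(\xi)|\le1 .
\end{equation}
We claim that (b) holds for every such choice. First,
\[
|\delta v_0(x,y)-\delta v_0(\xi,y)|\le C\jp x|y| .
\]
Indeed, if $|y|\le\jp x$, then each of the two terms obeys this bound. If $|y|\ge\jp x$, we differentiate in the first variable. Since $\sigma>1$, it follows that $|L_j''v_0(x)-L_j''v_0(\xi)|\le C\jp x$.

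Let $\tilde v$ be a mollification of $v_0$ at the length $\va^2$. Then $|\tilde v-v_0|\le C\va^2\jp x$ and $|\tilde v''|\le C\va^{-2}\jp x$. Consequently,
\[
|L_j^{(k)}\tilde v-N_j(t)|\le C\va^{-2}\jp x\quad\mbox{for all }j .
\]
Also, $|L_j^{(k)}\jp x|\le C$, $\tau\le3\va^4$ and $\min_jH_j=0$. Hence, for a large constant $C'$ and small $\rho$, the functions
\[
\tilde v\pm C'(\va^2+\va^{-2}t)\jp x
\]
are a strict supersolution and a strict subsolution of the equation in \eqref{eq:cauchy}. They enclose $v$ at $t=0$, and also for large $|x|$, since $v-v_0$ is bounded. So they enclose $v$ everywhere, and (b) follows.

\medskip
\emph{Step 3}: Choice of $\beta_j$.
\medskip

Consider the map that sends $(N_j)$ to the continuous functions $t\mapsto L_j''v(\xi,t)$. By (b), we have $|L_j''v(\xi,t)-L_j''v_0(\xi)|\le C\va^2$, so the map preserves \eqref{eq:ball}. The kernel of $L_j''$ has mass at most $C$. By \eqref{eq:stability}, the map is therefore Lipschitz in the supremum norm with constant $C\tau<1$. We take its fixed point, so that
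\begin{equation}\label{eq:feedback}
N_j(t)=L_j''v(\xi,t)\quad\mbox{for all }j\mbox{ and }t\in[0,\tau].
\end{equation}
Property (a) follows from \eqref{eq:ball} and \eqref{eq:coarse}. By (b), we have $|D_i(v-v_0)(\xi,\tau)|\le C\va^2\kappa^{|i|}$ for $i\le0$. Together with \eqref{eq:coarse}, this gives (c).

\medskip
\emph{Step 4}: The new corner.
\medskip

Let
\[
w(z,t)=v(\xi+z,t)-v_0(\xi)-v_0'(\xi)z,\qquad F_j(z,t)=L_j''v(\xi+z,t)-L_j''v(\xi,t).
\]
By \eqref{eq:feedback}, $w$ is a viscosity solution of
\begin{equation}\label{eq:w}
w_t=\max_j\{L_j'w+F_j-H_j\}.
\end{equation}
By \eqref{eq:flat} and (b),
\begin{equation}\label{eq:wbound}
|w(z,t)|\le20z^2+C\va^2\jp z .
\end{equation}
Let $|z|\le1$. Since $w$ is convex in $z$, difference quotients with step $|z|+\va$ show that $|w_z|\le C(|z|+\va)$ between $0$ and $z$. Hence $|w(z,t)-w(0,t)|\le C(\va|z|+z^2)$. By (b), we also have $(v*\psi)_x(\xi,t)=(v_0*\psi)'(\xi)+O(\va^2)$, and $|(v*\psi)_{xx}|\le C$ in $[-4,4]$. As $D_0v=v*\psi-v$, we obtain
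\[
D_0v(\xi+z,t)-D_0v(\xi,t)=-az+O(\va|z|+z^2).
\]
Convexity and (b) give $|v_x|\le C\jp x$, so \eqref{eq:coarse} applies to the remaining terms of $L_j''v$. Thus, for a constant $C_1$ and all $|z|\le1$,
\begin{equation}\label{eq:F}
|F_0+az|\le C_1(\va|z|+z^2),\qquad|F_j|\le C_1(\va|z|+z^2)\quad\mbox{for }j\ne0 .
\end{equation}

Let $\theta=10^{-3}$, $p(z)=(z^2+\theta^2\rho^2)^{1/2}$ and $z^-=\max(-z,0)$. Define
\[
Z^\pm(z,t)=t\Big[\frac a2(p-z)\pm\big(C_1(\va p+z^2)+\theta\rho\big)\Big]\pm21z^2 .
\]
Since $z^-\le(p-z)/2\le z^-+\theta\rho/2$, it follows from \eqref{eq:F} that, for $|z|\le1$,
\[
Z_t^+\ge\max_jF_j+\theta\rho,\qquad Z_t^-\le\max\{F_0,F_{m-1}\}-0.48\,\theta\rho .
\]
For $t\le\tau$ we have $|Z_{zz}^\pm|\le C(\tau/\rho+1)\le C\rho^{\sigma-2}$, and therefore
\[
|L_j'Z^\pm|\le C\rho^{\sigma-2}\Big(\rho^3+\sum_{i\ge1,\ i\equiv j}\rho^{i(2-\sigma)}\Big).
\]
For every $j$ the right-hand side is at most $C\le1/\rho$. For $j\in\{0,m-1\}$ the sum starts at $i\ge m-1$, so by \eqref{eq:m} the right-hand side is at most $C\rho^2\le\theta\rho/4$. Hence $Z^+$ is a strict supersolution and $Z^-$ is a strict subsolution of \eqref{eq:w} in $(-1,1)\times(0,\tau]$.

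In this region $L_j'$ only involves values in $|z|\le2$. We have $Z^-\le w\le Z^+$ at $t=0$ by \eqref{eq:flat}, and for $1\le|z|\le2$ by \eqref{eq:wbound}. So these inequalities also hold for $|z|\le1$. In particular,
\[
|w(z,\tau)-a\tau z^-|\le\tau(2\theta\rho+C_1\va p)+22z^2\quad\mbox{for }|z|\le1 .
\]
Put $v_1(X)=q^{-1}\rho^{-\sigma}w(\rho X,\tau)+X$. Since $a\tau=2q\rho^{\sigma-1}$ and $2X^-+X=|X|$, we get
\[
\big|v_1(X)-|X|\big|\le4.2\,\theta+C\va(1+|X|)+24\rho^{2-\sigma}X^2\quad\mbox{for }|X|\le1/\rho .
\]
For $|X|\ge1/\rho$, \eqref{eq:wbound} gives $v_1(X)\le|X|+24\rho^{2-\sigma}X^2$. These two bounds imply (d) when $\rho$ is small.
\end{proof}

\begin{rem}\label{rem:ramp}
We may prescribe the values $\beta_j(0)$. To do so, replace $\beta_j$ on a very short interval $[0,\iota]$ by the linear interpolation between the prescribed value and $\beta_j(\iota)$. By \eqref{eq:stability}, this changes $v$ by an arbitrarily small amount in $L^\infty$. Then (a) holds for $t\ge\iota$, (b) and (c) hold with $C+1$ in place of $C$, and $v_1\in\mathcal S$.
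\end{rem}

\subsection{Iteration}

\begin{lem}\label{lem:line}
There is $\rho>0$ such that, for every $\gamma\in[0,1)$, there exist $T\ge\kappa$, $y_\infty\in\R$, bounded continuous functions $b_j$ on $[0,T)$, and a viscosity solution $u$ of
\begin{equation}\label{eq:line}
u_t=\max_j\{L_ju-b_j(t)\}\quad\mbox{in }\R\times(0,T)
\end{equation}
with the following properties. The function $u$ is continuous in $\R\times[0,T]$, convex in $x$, and bounded by a multiple of $\jp x$. For some $c>0$, all small $\tau>0$ and all $\ell\ge0$,
\[
u(y_\infty,T)-u(y_\infty,T-\tau)\ge c\tau\big(\log(1/\tau)\big)^{1-\gamma},\qquad D_\ell u(y_\infty,T)\ge6(1+\rho\ell)^{-\gamma}.
\]
If $\gamma>0$, then the $b_j$ have limits as $t\to T$.
\end{lem}

\begin{proof}
\emph{Step 1}: Construction.
\medskip

Let $\omega_k=(1+\rho k)^{-\gamma}$, so that $q_k:=\omega_{k+1}/\omega_k\in[1-\rho,1]$. We construct times $t_k$, points $y_k$, and a solution $\bar u$ of $\bar u_t=\max_j\{L_j\bar u-\bar b_j(t)\}$ such that
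\begin{equation}\label{eq:induction}
\bar u(y_k+\rho^kx,t_k)=\omega_k\rho^{k\sigma}v^k(x)+l_k(x),\qquad v^k\in\mathcal S,\quad l_k\mbox{ affine}.
\end{equation}
Start with $t_0=y_0=0$ and $\bar u(x,0)=|x|$. Given \eqref{eq:induction}, define
\[
e_j^k=\omega_k^{-1}\sum_{0\le\ell<k,\ \ell\equiv j}\big(D_\ell\bar u(y_k,t_k)-8\omega_\ell\big).
\]
Apply Lemma \ref{lem:scale} to $v_0=v^k$ with $q=q_k$. Take $\varsigma=-1$ if $e_j^k\ge0$ for $j\equiv k$, and $\varsigma=1$ otherwise. Denote the resulting numbers by $\xi_k,\tau_k,d_k$, and set
\[
y_{k+1}=y_k+\rho^k\xi_k,\qquad t_{k+1}=t_k+\rho^{k\sigma}\tau_k .
\]
For $0<t\le\tau_k$, set
\[
\bar u(y_k+\rho^kx,t_k+\rho^{k\sigma}t)=\omega_k\rho^{k\sigma}v(x,t)+l_k(x),\qquad\bar b_{j+k}(t_k+\rho^{k\sigma}t)=\omega_k\beta_j(t).
\]
When $k\ge1$, we use Remark \ref{rem:ramp} to make the $\bar b_j$ continuous at $t_k$. By \eqref{eq:scaling}, the equation holds up to $t_{k+1}$, and \eqref{eq:induction} holds for $k+1$ with $v^{k+1}=v_1$.

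\medskip
\emph{Step 2}: The contributions of the coarser scales.
\medskip

By (c) and \eqref{eq:scaling},
\begin{equation}\label{eq:levels}
\begin{split}
D_k\bar u(y_{k+1},t_{k+1})&=\omega_k\big(d_k+O(\va^2)\big),\\
D_\ell\bar u(y_{k+1},t_{k+1})&=D_\ell\bar u(y_k,t_k)+O(\omega_k\kappa^{k-\ell})\quad\mbox{for }\ell<k .
\end{split}
\end{equation}
We claim that
\begin{equation}\label{eq:balance}
|e_j^k|\le2\quad\mbox{for all }j\mbox{ and }k .
\end{equation}
We have $e_j^0=0$. As long as $|e_j^k|\le2$, it follows from \eqref{eq:levels} and $q_k=1+O(\rho)$ that
\[
e_j^{k+1}=\begin{cases}e_j^k+d_k-8+O(\va^2)&\mbox{if }j\equiv k,\\ e_j^k+O(\va^2)&\mbox{otherwise.}\end{cases}
\]
In the first case, the choice of $\varsigma$ gives $|e_j^k+d_k-8|\le1.52$. This case occurs once in every $m$ steps. Hence $|e_j^k|\le1.52+Cm\va^2$ for all $k$, which proves \eqref{eq:balance} for small $\rho$.

Let $T=\lim t_k$ and $y_\infty=\lim y_k$. By (b),
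\begin{equation}\label{eq:increment}
|\bar u(x,t)-\bar u(x,t_k)|\le C\rho^{k\sigma}\big\langle\rho^{-k}(x-y_k)\big\rangle\quad\mbox{for }t\in[t_k,t_{k+1}].
\end{equation}
The right-hand side is at most $C\kappa^k\jp x$. So $\bar u$ extends continuously to $t=T$, and $|\bar u|\le C\jp x$. Being convex, $\bar u$ is uniformly Lipschitz in $x$. Since $d_\ell\ge6.98$, summing \eqref{eq:levels} gives, for small $\rho$,
\[
D_\ell\bar u(y_\infty,T)\ge\omega_\ell(d_\ell-C\va^2)\ge6\omega_\ell .
\]
We now fix $\rho$. From here on, constants may depend on $\rho$ and $\gamma$.

\medskip
\emph{Step 3}: The logarithm.
\medskip

Let $\Gamma_k=\omega_kA''v^k(\xi_k)$. It is a fixed multiple of the integral of $\delta\bar u(y_{k+1},y)|y|^{-1-\sigma}$ over $|y|>\rho^k$ at the time $t_k$. Therefore $0\le\Gamma_k\le C\rho^{k(1-\sigma)}$. By (a) and \eqref{eq:balance},
\begin{equation}\label{eq:bbar}
\bar b_j(t)=\Gamma_k+8\sum_{0\le\ell<k,\ \ell\equiv j}\omega_\ell+O(\omega_k)
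\end{equation}
for $t\in[t_k,t_{k+1}]$ outside the short interval of Remark \ref{rem:ramp}. On that interval, the vector $(\bar b_j)$ is a convex combination of two vectors that satisfy \eqref{eq:bbar} for $k-1$ and for $k$. In particular, $\bar b_0$ is integrable on $[0,T)$. Put
\[
b_j=\bar b_j-\bar b_0,\qquad u(x,t)=\bar u(x,t)+\int_0^t\bar b_0(s)\ud s .
\]
Then $u$ solves \eqref{eq:line}. For $j\ne0$, the difference between the sums in \eqref{eq:bbar} for $j$ and for $0$ is a partial sum of an alternating series with nonincreasing terms. Hence $b_j$ is bounded. If $\gamma>0$, then $\omega_k\to0$, and so $b_j$ has a limit at $T$.

Finally, let $T-\tau\in[t_k,t_{k+1}]$, so that $\tau$ is comparable to $\rho^{k\sigma}$. Since $|y_\infty-y_i|\le4\rho^i$ for all $i$, \eqref{eq:increment} gives $|\bar u(y_\infty,T)-\bar u(y_\infty,T-\tau)|\le C\tau$. By \eqref{eq:bbar}, $\bar b_0\ge ck^{1-\gamma}-C$ on $[t_k,T)$. Thus
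\[
u(y_\infty,T)-u(y_\infty,T-\tau)\ge(ck^{1-\gamma}-C)\tau .
\]
As $k$ is comparable to $\log(1/\tau)$ for small $\tau$, the lemma follows.
\end{proof}

\subsection{Exterior data}\label{sec:exterior}

It remains to produce the terms $b_j(t)$, together with the unbounded tail of $u$, from bounded exterior data. Bumps placed away from the origin were used to create a time-dependent source in \cite{CLD1}, and to adjust the value of one operator at one point in \cite[Section 2.2]{JX}. We need to adjust $m$ operators independently in a whole ball.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Regard the function $u$ of Lemma \ref{lem:line} as a function on $\R^n$ that depends only on $x_1$. Let $\Psi(y)=\psi(y_1)\tilde\psi(y')$, where $\tilde\psi$ is a smooth even probability density supported in the unit ball of $\R^{n-1}$; if $n=1$, let $\Psi=\psi$. For a suitable $c_{n,\sigma}>0$, the kernel
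\[
K_j^0(y)=c_{n,\sigma}\rho^3|y|^{-n-\sigma}+\sum_{\ell\ge0,\ \ell\equiv j}\rho^{-\ell(n+\sigma)}\Psi(\rho^{-\ell}y)
\]
defines an operator $L_j^0$ that agrees with \eqref{eq:Lj} on functions of $x_1$. This kernel is comparable to $|y|^{-n-\sigma}$, and $|\nabla^iK_j^0|\le C_i|y|^{-n-\sigma-i}$ for all $i$.

We translate $(y_\infty e_1,T)$ to the origin and make a parabolic dilation that depends only on $\kappa$. This preserves the bounds on the kernels. Keeping the notation, we have
\[
u_t=\max_j\{L_j^0u-b_j(t)\}\quad\mbox{in }\R^n\times(-2,0),
\]
and $u$ satisfies \eqref{eq:lower}. It also satisfies \eqref{eq:diverge}, because $\delta u\ge0$ and $\sum_\ell(1+\rho\ell)^{-\gamma}=\infty$.

Fix an integer $r$ with $2r\ge n+3$. Let $\Phi$ be the radial fundamental solution of $\Delta^r$ in $\R^n$, which is of class $C^2$. Let $z_i=20(i+1)e_1$ for $0\le i<m$. For a small $\eta>0$, choose even positive kernels $K_j$, of class $C^2$ away from the origin, such that $K_j=K_j^0$ in $B_{10}$ and outside a large ball, and
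\begin{equation}\label{eq:patch}
\int_{\R^n}(K_j-K_j^0)\ud y=0,\qquad
K_j(z_i+y)=\begin{cases}\eta+\eta^2\Phi(y)&\mbox{if }i=j,\\ \eta&\mbox{if }i\ne j,\end{cases}\quad\mbox{for }|y|<5 .
\end{equation}
To obtain them, interpolate in the balls $B_6(\pm z_i)$ between $K_j^0$ and the prescribed values. This removes mass when $\eta$ is small, and we restore the mass with an even bump elsewhere. Then $K_j\in\mathscr L_2(\lambda,\Lambda,\sigma)$ for some $\lambda,\Lambda$, and $K_j$ does not depend on $\gamma$. Let $\tilde L_j$ be the operator with kernel $K_j$.

Take $\chi\in C_c^\infty(B_5)$ equal to $1$ in $B_4$, and $\chi_0\in C_c^\infty(B_3)$ equal to $1$ in $B_2$. For $x\in B_3$, let
\[
f_j(x,t)=\int_{\R^n}(1-\chi(z))u(z,t)K_j^0(z-x)\ud z-b_j(t).
\]
Since $u$ grows at most linearly and $\sigma>1$, the function $f_j$ and each of its $x$-derivatives are bounded. They are continuous for $t<0$, and up to $t=0$ if $\gamma>0$. By the first condition in \eqref{eq:patch}, we have $\tilde L_j(\chi u)=L_j^0(\chi u)$ in $B_2$. Hence
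\[
(\chi u)_t=\max_j\{\tilde L_j(\chi u)+f_j\}\quad\mbox{in }B_2\times(-2,0)
\]
in the viscosity sense. Let $g_i=\eta^{-2}\Delta^r(\chi_0f_i)$. It is supported in $B_3$, has integral zero, and satisfies $\eta^2\Phi*g_i=\chi_0f_i$. By \eqref{eq:patch}, for $x\in B_2$,
\[
\tilde L_j[g_i(\cdot-z_i,t)](x)=\int_{B_3}g_i(y,t)K_j(z_i+y-x)\ud y=\begin{cases}f_j(x,t)&\mbox{if }i=j,\\0&\mbox{if }i\ne j.\end{cases}
\]
Therefore the bounded function
\[
\chi(x)u(x,t)+\sum_{i=0}^{m-1}g_i(x-z_i,t)
\]
solves \eqref{eq:bellman}. It agrees with $u$ in $B_4\times[-2,0]$ and has the stated continuity properties. This proves the theorem.
\end{proof}

\appendix
\section{Appendix: two Cauchy problems}

Both lemmas below are standard in nature. We state them in the form used above.

\begin{lem}\label{lem:semigroup}
Let $u$ be as in Theorem \ref{thm:zygmund}, with $|f|\le1$. There is a semigroup $S_t$ of $L^\infty$ contractions on the bounded uniformly continuous functions on $\R^n$ such that $S_t0=0$, $S_t\varphi(x)$ is continuous in $(x,t)$, and the following hold.
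\begin{itemize}
\item[(a)] Every difference $S_t\varphi-S_t\tilde\varphi$ satisfies \eqref{eq:pucci} in $\R^n\times(0,\infty)$.
\item[(b)] For $s\in[-3/2,0)$, the function $w=u-S_{t-s}\varphi$ satisfies $\mathcal M^-w-2\le w_t\le\mathcal M^+w+2$ in $B_{3/2}\times(s,0]$ in the viscosity sense.
\end{itemize}
\end{lem}

\begin{proof}
In case (i), let $S_t\varphi$ be the unique bounded viscosity solution of $v_t=Iv$ with initial value $\varphi$. For translation invariant operators, the Cauchy problem is well posed, and the difference of two viscosity solutions satisfies the extremal inequalities with the difference of the right-hand sides. See \cite{CLD1} and the appendix of \cite{Si}, and \cite[Section 5]{CS09} for the elliptic case.

In case (ii), let $L_*$ be the operator with kernel $(2-\sigma)\lambda|y|^{-n-\sigma}$. Define $I^\eta$ by replacing every $K_{ab}$ with this kernel for $|y|<\eta$. Since $u$ is classical, we can fix $\eta$ so that $|Iu-I^\eta u|\le1$ in $B_{3/2}\times[-3/2,0]$. We have $I^\eta=L_*+\mathcal N$, where $\mathcal N0=0$ and
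\[
\mathcal Nv-\mathcal N\tilde v\le\mathcal G(v-\tilde v),\qquad\mathcal Gw(x):=\frac{(2-\sigma)(\Lambda-\lambda)}2\int_{|y|\ge\eta}\frac{(\delta w(x,y))^+}{|y|^{n+\sigma}}\ud y .
\]
In particular, $\mathcal N$ is Lipschitz in the supremum norm. By Picard iteration, the equation
\[
v(t)=e^{tL_*}\varphi+\int_0^te^{(t-s)L_*}\mathcal Nv(s)\ud s
\]
has a unique solution, which we call $S_t\varphi$. The difference $w$ of two such solutions satisfies $w_t-L_*w\le\mathcal Gw$ in the sense of distributions, and $\mathcal Gw$ is continuous. By mollification, this inequality also holds in the viscosity sense. Since $L_*+\mathcal G\le\mathcal M^+$, applying it to $\pm w$ gives (a). The same argument gives (b), because $|u_t-I^\eta u|\le2$.

In both cases, the contraction property follows from (a) and the maximum principle.
\end{proof}

\begin{lem}\label{lem:cauchy}
Let $\sigma\in(1,2)$, and let $v_0$ be convex and Lipschitz on $\R$. To each family of continuous functions $\beta=(\beta_j)$ on $[0,\tau]$ one can assign a continuous viscosity solution $v=v^\beta$ of \eqref{eq:cauchy} such that $v$ is convex and uniformly Lipschitz in $x$, $v-v_0$ is bounded, and
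\begin{equation}\label{eq:stability}
\|v^\beta-v^{\tilde\beta}\|_{L^\infty(\R\times[0,\tau])}\le\int_0^\tau\max_j|\beta_j-\tilde\beta_j|\ud t .
\end{equation}
\end{lem}

\begin{proof}
We use the construction of Nisio \cite{Ni}. Since $\sigma>1$, the operator $\exp(tL_j^{(k)})$ is the convolution with a symmetric probability measure with finite first moment. For Lipschitz $\varphi$ and $s<t$, let
\[
R_{s,t}\varphi=\max_j\Big\{\exp\big((t-s)L_j^{(k)}\big)\varphi-\int_s^t\beta_j\Big\}.
\]
This map is monotone and commutes with adding constants. It preserves convexity and Lipschitz bounds, and $R_{s,t}\le R_{r,t}R_{s,r}$ for $s<r<t$. Apply these maps successively to $v_0$ along the partition of $[0,\tau]$ into $2^N$ equal parts. The resulting functions $v^N$ increase with $N$ at dyadic times, and they satisfy \eqref{eq:stability}.

If $\varphi_\mu$ is a mollification of a Lipschitz function at a length $\mu\le1$, then $|R_{s,t}\varphi_\mu-\varphi_\mu|\le C(t-s)/\mu$, where $C$ depends on the data. Hence $|v^N(x,t)-v^N(x,s)|\le C(\mu+|t-s|/\mu)$ at partition times, uniformly in $N$. So $v^N$ converges locally uniformly to a continuous function with the stated bounds. The scheme is monotone, stable and consistent with \eqref{eq:cauchy}. By the argument of Barles and Souganidis \cite{BS}, its limit is a viscosity solution.
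\end{proof}

\end{document}
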